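\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Uu}{{\EuScript U}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\B}{\overline{\EuScript B}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Reg}{\operatorname{Reg}}
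\newcommand{\id}{\operatorname{id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ii}{{\tt i}}

\begin{document}

\title[Polynomial images of a closed ball in arbitrary codimension]{On polynomial images of a closed ball\\ in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14P10; Secondary: 14P05, 14P20, 14M20, 41A10.}
\keywords{Closed ball, polynomial and regular images, semialgebraic sets connected by analytic paths, polynomial parameterizations.}

\begin{abstract}
We prove that a semialgebraic set $\Ss\subset\R^n$ of dimension $d\geq1$ which is a polynomial image of some closed ball is already a polynomial image of the $d$-dimensional one. Nothing is assumed about the codimension, the boundary or the singularities of $\Ss$. This determines the smallest ball in a problem of Fernando and Ueno, who solved it for finite unions of $n$-dimensional convex polyhedra.

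We also give a criterion: {\em a compact semialgebraic set is a polynomial image of a closed ball if and only if it is the closure of a polynomial image of the affine part of an $m$-dimensional semialgebraic subset of $\R\PP^m$ connected by analytic paths}. It becomes a purely geometric characterization when the Zariski closure of $\Ss$ has a polynomial parameterization of odd degree, is swept by a rational pencil of affine spaces, or is a surface of revolution. Finally, every $d$-dimensional regulous image of a ball or a sphere is a regular image of the $d$-dimensional ball.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A {\em polynomial map} $\R^m\to\R^n$ is an $n$-tuple of real polynomials in $m$ variables. A tuple of rational functions is {\em regular} on $\Tt\subset\R^m$ if it can be written with denominators that have no zeros in $\Tt$. Both kinds of maps preserve the class of {\em semialgebraic sets}, the finite unions of solution sets of finite systems of polynomial equations and inequalities, and neither of them raises dimension \cite[Prop.2.2.7, Thm.2.8.8]{bcr}. We write $\cl(\cdot)$ for the Euclidean closure, $X_\C$ for the complexification of a real algebraic set $X$, and $\B_m$ for the closed unit ball of $\R^m$. A set is {\em connected by analytic} (resp. {\em polynomial}) {\em paths} if any two of its points are the ends of an analytic (resp. polynomial) path contained in it.

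Starting from a question of Kubjas, Parrilo and Sturmfels on polygons \cite{kps}, Fernando and Ueno \cite{fu} raised the following.

\begin{prob}\label{prob}
Decide which semialgebraic sets $\Ss\subset\R^n$ are polynomial images of some $\B_m$, and find the least such $m$.
\end{prob}

Such a set is compact and connected by analytic paths, and $m\geq\dim(\Ss)$. Their main theorem \cite[Thm.1.4]{fu} says that a finite union of $n$-dimensional compact convex polyhedra of $\R^n$, if connected by analytic paths, is a polynomial image of $\B_n$. For finite unions of the more general $n$-dimensional pieces that they call $m$-bricks they obtain $\B_{m+1}$ \cite[Thm.1.6]{fu}.

Here we deal with sets of any codimension. In this generality neither connection by analytic paths nor the Zariski closure decides the matter.

\begin{example}\label{cubic}
The non-singular surface $X:=\{(z,w)\in\C\times\R:\ |z|^2=w^3-w\}\subset\R^3$ has a bounded connected component $X_0:=X\cap\{w\leq0\}$ and an unbounded one $X_1:=X\cap\{w\geq1\}$. We claim: {\em no $2$-dimensional subset of $X_0$ is a polynomial image of a closed ball, whereas $X_1\cap\{w\leq2\}$ is one.}
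\end{example}
\begin{proof}
A polynomial map that sends a ball into $X_0$ sends the whole space into $X$, hence into $X_0$, and so it is constant. On the other hand,
$$
\C\to X_1,\ u\mapsto\big(u^2(|u|^2+\ii)(|u|^2+\sqrt2\,\ii),\ 1+|u|^4\big),\qquad\ii:=\sqrt{-1},
$$
maps the circle $\{|u|=r\}$ onto the parallel $\{w=1+r^4\}$.
\end{proof}

Our main result answers the second half of Problem \ref{prob} for all semialgebraic sets, and gives a criterion for the first half. We regard $\R^m$ as the affine part of $\R\PP^m$.

\begin{thm}\label{main}
For a compact semialgebraic set $\Ss\subset\R^n$ of dimension $d\geq1$, these three conditions are equivalent:
\begin{itemize}
\item[(i)] $\Ss$ is a polynomial image of a closed ball of some dimension.
\item[(ii)] There are a polynomial map $f:\R^m\to\R^n$ and an $m$-dimensional semialgebraic set $\Tt\subset\R\PP^m$ connected by analytic paths such that $\Ss=\cl(f(\Tt\cap\R^m))$.
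\item[(iii)] $\Ss$ is a polynomial image of $\B_d$.
\end{itemize}
\end{thm}

In (ii) the set $\Tt\cap\R^m$ may be unbounded and disconnected, and $f(\R^m)$ need not contain $\Ss$. Because of this freedom, the condition can often be checked from the geometry of $\Ss$. The {\em degree} of a map $f=(f_1,\ldots,f_n)$ on $\R^d$ means, in the next statement, the degree of the field extension $\R(f_1,\ldots,f_n)\subset\R(x_1,\ldots,x_d)$.

\begin{thm}\label{odd}
Let $f:\R^d\to\R^n$ be a polynomial map of finite odd degree and let $X$ be the Zariski closure of its image. A compact semialgebraic set $\Ss\subset X$ of dimension $d$ is a polynomial image of $\B_d$ if and only if it is connected by analytic paths.
\end{thm}

The surface of Example \ref{cubic} has no such parameterization, but it is covered by the next result.

\begin{thm}\label{pencil}
Let $\Ss\subset\R^n$ be a compact semialgebraic set of dimension $d\geq1$ whose Zariski closure $X$ satisfies one of the following:
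\begin{itemize}
\item[(a)] There is a birational map $\Psi:\R\times\R^{d-1}\dashrightarrow X$ with components in $\R(u)[y_1,\ldots,y_{d-1}]$.
\item[(b)] $X$ is an irreducible surface of revolution in $\R^3$.
\end{itemize}
Then these three conditions are equivalent:
\begin{itemize}
\item[(i)] $\Ss$ is connected by polynomial paths.
\item[(ii)] $\Ss$ is connected by analytic paths and contains a $d$-dimensional polynomial image of a closed ball.
\item[(iii)] $\Ss$ is a polynomial image of $\B_d$.
\end{itemize}
\end{thm}

\begin{examples}
(i) The case $f=\id$ of Theorem \ref{odd} contains the two theorems of \cite{fu} quoted above, with $\B_n$ in place of $\B_{m+1}$ in the second one.

(ii) Theorem \ref{odd} applies to the matrices of a given size and of rank $\leq r$, through $(A,C)\mapsto\binom{A}{CA}$, where $A$ has $r$ rows. It also applies to the affine cone over any projective variety that is rational over $\R$, through $(s,x)\mapsto sG(x)$, where $G$ is a tuple of polynomials that defines a birational parameterization.

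(iii) Theorem \ref{pencil} applies to rational ruled surfaces and to the irreducible hypersurfaces $p(x_1)x_n=q(x_1,\ldots,x_{n-1})$ with $p\neq0$. In Example \ref{cubic} it shows that every compact $2$-dimensional semialgebraic subset of $X_1$ connected by analytic paths is a polynomial image of $\B_2$.
\end{examples}

\subsection{State of the art}

Apart from \cite{fu}, the closest earlier results are the following.

\noindent{\em Curves.} Fernando \cite{f2} characterized the $1$-dimensional polynomial, regular and regulous images of closed balls and showed that an interval always suffices. In particular, the conclusions of Theorems \ref{main} and \ref{regular} about the least ball are due to him for $d=1$.

\noindent{\em Nash images.} A map is {\em Nash} if it is analytic and semialgebraic. Carbone and Fernando proved that every compact $d$-dimensional semialgebraic set connected by analytic paths is a Nash image of $\B_d$, see \cite{cf1} and the second proof in \cite{cf2}. The Nash images of $\R^d$ were determined in \cite{f1}. By Example \ref{cubic} these theorems have no literal polynomial counterpart.

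\noindent{\em Origin of the methods.} We take from \cite{fu} the plan of travelling through finitely many pieces joined by bridges, and of proving surjectivity by a topological argument. The tools of Section \ref{s2} also adapt known ideas. They are Tougeron's implicit function theorem \cite{t}, the generic projection behind Gabber's presentation lemma \cite{chk}, and the shears and composed sprays of Gromov and Winkelmann \cite{g,w}, see \cite{bk} for sprays over $\R$. The auxiliary Lemma \ref{path} is a Runge type statement for curves, akin to those in \cite{af,bw,dgx}.

\subsection{Alternative models}

A map on a ball or a sphere is {\em regulous} if it is continuous and coincides with a rational map on a dense subset. Regulous and regular images of $\R^2$ are the same sets \cite{ffqu}. For the compact models our proof gives such a statement in every dimension.

\begin{thm}\label{regular}
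Let $\Ss\subset\R^n$ have dimension $d\geq1$ and be a regulous image of a closed ball or a sphere of some dimension. Then $\Ss$ is a regular image of $\B_d$, and hence of the sphere $\sph^d$.
\end{thm}

\subsection{Related problems and open questions}

Condition (ii) of Theorem \ref{main} involves an auxiliary map $f$. We do not obtain a characterization free of it for an arbitrary Zariski closure, and the next question remains unanswered.

\begin{quest}\label{q}
Does Theorem \ref{pencil} hold without hypotheses (a) and (b)?
\end{quest}

Any general characterization has to detect unirationality. For a non-singular irreducible projective variety $Z\subset\C\PP^N$, let $\Ss_Z\subset\C^{N+1}\equiv\R^{2N+2}$ be the intersection of the affine cone over $Z$ with the closed unit ball.

\begin{prop}\label{cone}
The set $\Ss_Z$ is a polynomial image of a closed ball if and only if $Z$ is unirational. If $Z$ is rationally connected, $\Ss_Z$ is connected by polynomial paths.
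\end{prop}

Thus a positive answer to Question \ref{q} would imply that rationally connected complex varieties are unirational. This is a classical problem \cite[\S IV.3]{k}. A solution is claimed in the preprint \cite{m}, which we do not use.

\subsection*{Structure of the article}

Section \ref{s2} collects the approximation tools. In Section \ref{s3} we cover $\Ss$ with finitely many rationally parameterized pieces that are stable under perturbation. In Section \ref{s4} we merge them into a single map and prove Theorems \ref{main}, \ref{odd} and \ref{regular}. Theorem \ref{pencil} is proved in Section \ref{s5}, and Proposition \ref{cone} in Appendix \ref{a1}.

\section{Approximation along hypersurfaces}\label{s2}

Let $\Nn_e$ be the ring of Nash germs at $0\in\R^e$ and let $\Oo_e\subset\Nn_e$ be the ring of rational functions regular at $0$. As $\R[[x]]$ is faithfully flat over $\Oo_e$, {\em a rational function that extends analytically to $0$ belongs to $\Oo_e$}.

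\subsection{Implicit functions near critical points}

We begin with the form of Tougeron's theorem that we need.

\begin{lem}\label{toug}
Let $\K$ be $\R$ or $\C$, let $\Phi$ be a $\K^k$-valued analytic map defined near a compact set $K\subset\K^k$, and put $j:=\det D\Phi$.
\begin{itemize}
\item[(i)] There is $r>0$ such that $\Phi$ is injective on the closed ball of center $x$ and radius $r|j(x)|$ for each $x\in K$.
\item[(ii)] There is an analytic map $u$ near $K\times\{0\}$ such that $u(x,0)=0$ and
$$
\Phi(x+j(x)u(x,v))=\Phi(x)+j(x)^2v.
$$
\end{itemize}
\end{lem}
\begin{proof}
Let $A(x)$ be the adjugate matrix of $D\Phi(x)$. By Taylor's formula there is an analytic map $R$, vanishing to second order along $\{u=0\}$, such that
$$
\Phi(x+j(x)u)-\Phi(x)=j(x)D\Phi(x)u+j(x)^2R(x,u)=j(x)D\Phi(x)\big(u+A(x)R(x,u)\big).
$$
The map $u\mapsto u+A(x)R(x,u)$ is tangent to the identity at $0$. Hence it is injective on a ball independent of $x\in K$, which gives (i). For (ii), solve $u+A(x)R(x,u)=A(x)v$ by the implicit function theorem.
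\end{proof}

\begin{lem}[Stability]\label{stab}
Let $X\subset\R^n$ be an irreducible algebraic set of dimension $d$ and let $F\in\Nn_d^n$ be a germ of generic rank $d$ with values in $X$. There are a non-zero $h_1\in\Nn_d$ and an analytic germ $\vartheta:(\R^d\times\R^n,0)\to\R^d$ with $\vartheta(x,0)=x$ such that, for $(x,v)$ near the origin,
$$
F(x)+h_1(x)v\in X\quad\Longrightarrow\quad F(x)+h_1(x)v=F(\vartheta(x,v)).
$$
If $F\in\Oo_d^n$, then $h_1\in\Oo_d$.
\end{lem}
\begin{proof}
Represent $F$ on a ball, and pick a point of it where $F$ has rank $d$ and whose image $p$ is a non-singular point of $X$. Choose a linear map $L:\R^n\to\R^d$ injective on $T_pX$, and polynomials $Q_1,\ldots,Q_{n-d}$ that vanish on $X$ and have independent differentials at $p$. Put
\begin{equation}\label{lambda}
\Lambda:=(L,Q_1,\ldots,Q_{n-d}):\R^n\to\R^n,\qquad\Delta:=\det D\Lambda.
\end{equation}
The germs $J:=\det D(L\circ F)$ and $\delta:=\Delta\circ F$ are non-zero. Let $u$ be given by Lemma \ref{toug}(ii) for $L\circ F$ and define
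$$
h_1:=J^2\delta,\qquad\vartheta(x,v):=x+J(x)u(x,\delta(x)Lv).
$$
The points $F(\vartheta(x,v))$ and $F(x)+h_1(x)v$ have the same image under $L$. If both lie in $X$, they have the same image under $\Lambda$. Their distances to $F(x)$ are $O(|\delta(x)|\,\|v\|)$, so for small $v$ they coincide by Lemma \ref{toug}(i) applied to $\Lambda$.
\end{proof}

\subsection{Nash germs modulo a hypersurface}

In suitable coordinates, finitely many Nash germs become rational modulo any given non-zero one.

\begin{lem}\label{alg}
Let $g_1,\ldots,g_k,\eta\in\Nn_d$ with $\eta\neq0$ and $\eta(0)=0$. There is a Nash diffeomorphism germ $\tau$ of $(\R^d,0)$ such that $g_i\circ\tau\in\Oo_d+(\eta\circ\tau)\Nn_d$ for each $i$.
\end{lem}
\begin{proof}
By the Artin--Mazur theorem \cite[Thm.8.4.4]{bcr} a Nash diffeomorphism identifies $(\R^d,0)$ with the germ at $0$ of a non-singular irreducible algebraic set $V\subset\R^q$, in such a way that $g_i$ and $\eta$ belong to the ring $A$ of polynomial functions on $V$. The set $Z:=V_\C\cap\{\eta=0\}$ has dimension $d-1$.

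Consider in $\C\PP^{q-1}$ the projectivization of $T_0V_\C$ and the Zariski closure of $\{[z]:\ z\in Z\setminus\{0\}\}$. Both have dimension $\leq d-1$, and the second one contains the points at infinity of $Z$. Choose a real linear surjection $\pi:\C^q\to\C^d$ whose projectivized kernel misses both. Then $\pi|_Z$ is finite, $Z\cap\pi^{-1}(0)=\{0\}$, and the components of $\pi$ generate the maximal ideal of the local ring of $V$ at $0$.

Therefore $B:=A/\eta A$ is a finite module over $\R[x_1,\ldots,x_d]$ via $\pi$, and $B/(x_1,\ldots,x_d)B=\R$. By Nakayama's lemma $1$ generates the $\Oo_d$-module $B\otimes\Oo_d$. Hence there are polynomials $p_i,q_i$ with $q_i(0)\neq0$ and $(q_i\circ\pi)g_i-p_i\circ\pi\in\eta A$. It remains to take for $\tau$ the local inverse of $\pi|_V$.
\end{proof}

\subsection{Polynomial maps that avoid a set of codimension two}

The point of the next lemma is that the approximation avoids $W$ at all complex points.

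\begin{lem}\label{avoid}
Let $W\subset\C^M$ be an algebraic set of codimension $\geq2$, invariant under conjugation. Every continuous map $\kappa:\B_d\to\R^M\setminus W$ is a uniform limit of real polynomial maps $\psi$ such that $\psi(\C^d)\cap W=\varnothing$.
\end{lem}
\begin{proof}
We may assume $W\neq\varnothing$. Let $a\in K:=\kappa(\B_d)$. For generic $v\in\R^M$ the projective line through $a$ with direction $v$ misses the projective closure of $W$. The projection along $v$ is then finite on $W$, and its image is an invariant algebraic set that does not contain the image of $a$. So there is a real polynomial $r$, constant along $v$, such that $r|_W=0$ and $r(a)\neq0$. For $t\in\C$ the shear $\sigma^t(x):=x+t\,r(x)v$ is an automorphism of $\C^M$ that fixes $W$ pointwise, so it preserves $\C^M\setminus W$.

By compactness, finitely many such vector fields $r_1v_1,\ldots,r_kv_k$ span $\R^M$ at each point of $K$. The polynomial map $\Sigma(x,t):=\sigma_1^{t_1}\circ\cdots\circ\sigma_k^{t_k}(x)$ sends $(\C^M\setminus W)\times\C^k$ into $\C^M\setminus W$. It satisfies $\Sigma(x,0)=x$, and $A(x):=\partial_t\Sigma(x,0)$ is surjective for $x\in K$. Inverting $u\mapsto\Sigma(x,A(x)^Tu)$ near $0$, we find $\veps>0$ and a continuous map $t(x,y)$ such that $\Sigma(x,t(x,y))=y$ whenever $x\in K$ and $\|y-x\|\leq\veps$.

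Put $\kappa_j(x):=\kappa(jx/N)$ for $j=0,\ldots,N$. If $N$ is large, $\kappa_{j+1}=\Sigma(\kappa_j,\tau_j)$ with $\tau_j:=t(\kappa_j,\kappa_{j+1})$ continuous. Take polynomial maps $\tau'_j$ close to $\tau_j$ on $\B_d$, and define $\psi_0:=\kappa(0)$ and $\psi_{j+1}:=\Sigma(\psi_j,\tau_j')$. Then $\psi_N$ is close to $\kappa$ and avoids $W$ on $\C^d$, as required.
\end{proof}

\section{Families of tiles}\label{s3}

In this section and in \S\ref{glue} we fix the following data:
\begin{itemize}
\item a non-zero polynomial $P$ on $\R^m$, and a non-empty union $\Uu$ of connected components of $\R^m\setminus\{P=0\}$;
\item a rational map $f=f'/P$, where $f':\R^m\to\R^n$ is polynomial, that is non-constant and bounded on $\Uu$.
\end{itemize}
Put $\Ss:=\cl(f(\Uu))$ and let $d$ be the generic rank of $f$. The Zariski closure $X$ of the image of $f$ is irreducible of dimension $d$. Every ball contained in $\Uu$ has a $d$-dimensional image, so the compact set $\Ss$ has pure dimension $d$.

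\subsection{Patches}

A {\em patch} is a quotient $\phi=\phi'/c$, where $\phi'$ is an $m$-tuple of analytic germs at $0\in\R^e$ and $c$ is a non-zero analytic germ, such that $\phi$ maps a dense subset of a neighborhood of $0$ into $\Uu$ and $f\circ\phi$ extends analytically to $0$. The patch is {\em full} if $e=d$, the germs $\phi'$ and $c$ are Nash, and $f\circ\phi$ has generic rank $d$.

A {\em bridge} is an $m$-tuple $\beta$ of real meromorphic germs at $0\in\R$ such that $\beta(t)\in\Uu$ for small $t\neq0$. It {\em joins} the components of $\Uu$ that contain $\beta(t)$ for $t<0$ and for $t>0$. Unlike those of \cite{fu}, these bridges may pass through infinity. A bridge is a patch, because $f\circ\beta$ is meromorphic and bounded. We say that $\Uu$ is {\em linked} if any two of its components are connected by a finite chain of bridges.

\begin{lem}\label{pert}
For each patch $\phi$ there is a non-zero analytic germ $h$ such that $h\phi$ is analytic and, for $(x,w)$ near the origin of $\R^e\times\R^m$:
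\begin{itemize}
\item[(i)] If $h(x)\neq0$, then $\phi(x)$ and $\phi(x)+h(x)w$ lie in the same component of $\Uu$.
\item[(ii)] $\Theta(x,w):=f(\phi(x)+h(x)w)$ extends analytically to the origin.
\item[(iii)] If $\phi$ is full, then $\Theta(x,w)=\Theta(\theta(x,w),0)$ for an analytic germ $\theta$ with $\theta(x,0)=x$.
\end{itemize}
We may take $h\in\Nn_d$ if $\phi$ is full and $h\in\Oo_e$ if $\phi$ is rational, and $h$ may be multiplied by any unit.
\end{lem}
\begin{proof}
Write $\phi=\phi'/c$, with polynomials if $\phi$ is rational, and put $F:=f\circ\phi$. Let $k$ bound the degrees of $P$ and $f'$. Then $P^*:=c^kP(\phi)$ is a non-zero analytic germ, and
$$
c^kP(\phi+v)=P^*+R(x,v)v,\qquad c^kf'(\phi+v)=P^*F+R'(x,v)v
$$
for some matrices $R,R'$ of analytic germs. Let $h_1$ be given by Lemma \ref{stab} if $\phi$ is full, and let $h_1:=1$ otherwise. For $h:=cP^*h_1$, with $R$ and $R'$ evaluated at $(x,hw)$, we get
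$$
c^kP(\phi+hw)=P^*\cdot(1+ch_1Rw),\qquad\Theta=\frac{F+ch_1R'w}{1+ch_1Rw}.
$$
This proves (ii). If $h(x)\neq0$, then $\phi(x)\in\Uu$, because $\Uu$ is closed in $\{P\neq0\}$. By the first formula the segment from $\phi(x)$ to $\phi(x)+h(x)w$ misses $\{P=0\}$, and (i) follows.

Finally, $\Theta$ takes values in $X$, and $\Theta=F+h_1v(x,w)$ with $v$ analytic and $v(x,0)=0$. Thus (iii) holds with $\theta(x,w):=\vartheta(x,v(x,w))$. A unit factor of $h$ is absorbed by $w$.
\end{proof}

\begin{lem}\label{rational}
{\em(i)} Two components of $\Uu$ joined by a bridge are joined by a rational bridge.

{\em(ii)} For each full patch $\phi$ there are a rational full patch $\rho$ and an analytic diffeomorphism germ $\xi$ of $(\R^d,0)$ such that $f\circ\rho=(f\circ\phi)\circ\xi$.
\end{lem}
\begin{proof}
(i) Truncate the Laurent series of the bridge at a high order and use Lemma \ref{pert}(i).

(ii) Let $h$ be as in Lemma \ref{pert}, and apply Lemma \ref{alg} to $\phi'$, $c$ and $\eta:=x_1^2c^2h$. We obtain $\tau$, together with $a\in\Nn_d^m$ and $a_0\in\Nn_d$, such that
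$$
\phi_1:=\frac{\phi'+\eta a}{c+\eta a_0}=\phi+hw,\qquad\text{where }w:=x_1^2\,\frac{ca-a_0\phi'}{1+x_1^2cha_0},
$$
has the property that $\rho:=\phi_1\circ\tau$ is rational. By Lemma \ref{pert}, $\phi_1$ is a patch and $f\circ\phi_1=(f\circ\phi)\circ\xi_1$, where $\xi_1(x):=\theta(x,w(x))=x+O(\|x\|^2)$. Take $\xi:=\xi_1\circ\tau$.
\end{proof}

\subsection{Tiles}

The following objects play the role that bricks have in \cite{fu}.

\begin{defn}
A {\em tile} is a triple $(\rho,h,D)$, formed by a rational map $\rho:\R^e\dashrightarrow\R^m$ and two coprime non-zero polynomials $h,D$ on $\R^e$, such that:
\begin{itemize}
\item[(T1)] $hD\rho$ is polynomial and $D$ has no zeros in $2\B_e$.
\item[(T2)] $\rho(x)+h(x)w\in\Uu$ for all $(x,w)\in2\B_e\times\B_m$ with $h(x)\neq0$.
\item[(T3)] $\Theta(x,w):=f(\rho(x)+h(x)w)$ is regular on $2\B_e\times\B_m$. If $f$ is polynomial, the components of $\Theta$ belong to $\R[x,w,1/D]$.
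\end{itemize}
It is a {\em covering tile} if moreover $e=d$ and
\begin{itemize}
\item[(T4)] There is a continuous map $\theta:2\B_d\times\B_m\to\R^d$ such that $\theta(x,0)=x$, and $\Theta(x,w)=\Theta(\theta(x,w),0)$ whenever $\|\theta(x,w)\|\leq\frac12$.
\end{itemize}
The {\em core} of a covering tile is $\Theta(\frac12\B_d\times\{0\})\subset\Ss$.
\end{defn}

\begin{lem}\label{tile}
Let $\rho$ be a rational patch. For small $\veps>0$ the map $x\mapsto\rho(\veps x)$ is the first entry of a tile, which is a covering tile if $\rho$ is full. If $e=1$, then $h$ is a monomial.
\end{lem}
\begin{proof}
Take $h\in\Oo_e$ as in Lemma \ref{pert}. After removing a unit, $h$ is a polynomial all of whose irreducible factors vanish at $0$. The maps $h\rho$ and $\Theta$ are rational and analytic at the origin, hence regular there. If $f$ is polynomial, $\Theta$ is a polynomial in $w$ with coefficients in $\Oo_e^n$. Let $D$ be a common denominator for $h\rho$ and, in the polynomial case, for these coefficients, with $D(0)\neq0$. Then $D$ is coprime to $h$. Now (T1)--(T4) follow from Lemma \ref{pert} after replacing $x$ by $\veps x$ and multiplying $h$ by a small constant.
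\end{proof}

\begin{prop}\label{cover}
The set $\Ss$ is the union of the cores of finitely many covering tiles.
\end{prop}
\begin{proof}
Choose a semialgebraic section $\sigma:f(\Uu)\to\Uu$ of $f$, not necessarily continuous. Its graph
$$
\Gamma:=\{(\sigma(y),y):\ y\in f(\Uu)\}\subset\R\PP^m\times\R^n
$$
has dimension $d$ and compact closure. Let $Y$ be a $d$-dimensional irreducible component of its Zariski closure. Take a proper algebraic subset $Z\subset Y$ that contains the singular points of $Y$ and such that $\Gamma_Y:=\Gamma\cap(Y\setminus Z)$ is open and closed in $Y\setminus Z$.

By Hironaka's theorem \cite{h} there is a proper regular map $\varpi:Y'\to Y$, biregular over $Y\setminus Z$, such that $Y'$ is non-singular and each of its points is the center of a Nash chart $(-2,2)^d$ in which $\varpi^{-1}(Z)\subset\{x_1\cdots x_d=0\}$. Every open orthant of such a chart is either contained in the open set $\Gamma':=\varpi^{-1}(\Gamma_Y)$ or disjoint from it. As $\cl(\Gamma')$ is compact, it is covered by the cubes $[-1,1]^d$ of finitely many charts. For each orthant of these charts contained in $\Gamma'$, compose $\varpi$ with $x\mapsto(\pm x_1^2,\ldots,\pm x_d^2)$, using the signs of the orthant.

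Letting $Y$ vary, we obtain finitely many Nash maps $(\phi_j,F_j)$ from a neighborhood of $[-1,1]^d$ to $\R\PP^m\times\R^n$. They immerse $\{x_1\cdots x_d\neq0\}$ into $\Gamma$, and the images of $[-1,1]^d$ cover $\Gamma$ up to a set of dimension $<d$. Since $\Ss$ has pure dimension $d$, it follows that $\Ss=\bigcup_jF_j([-1,1]^d)$. The projection $\Gamma\to\Ss$ is injective, so $F_j=f\circ\phi_j$ has generic rank $d$. Hence the germ of $\phi_j$ at each $a\in[-1,1]^d$ is, after a translation, a full patch.

By Lemmas \ref{rational}(ii) and \ref{tile} there is a covering tile whose core contains the image under $F_j$ of a neighborhood of $a$. The compactness of $[-1,1]^d$ finishes the proof.
\end{proof}

\section{Finite unions of tiles}\label{s4}

\subsection{Merging the tiles}\label{glue}

We keep the data of Section \ref{s3}. The map $g$ below may have poles, even inside $\B_d$, but they disappear after composition with $f$.

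\begin{thm}\label{key}
If $\Uu$ is linked, there is a rational map $g:\R^d\dashrightarrow\R^m$ such that $f\circ g$ is regular on $\B_d$ and $(f\circ g)(\B_d)=\Ss$. If $f$ is polynomial, $g$ can be chosen so that $f\circ g$ is polynomial.
\end{thm}
\begin{proof}
We divide the argument into five steps.

\noindent{\sc Step 1.} {\em A chain of tiles.} Take the covering tiles of Proposition \ref{cover}, and mark in each one a point $a^-=a^+\in\B_d$ where $h$ does not vanish. By Lemmas \ref{rational}(i) and \ref{tile} every bridge gives a tile with $e=1$, in which we mark $a^\pm:=\pm1$. As $\Uu$ is linked, there is a sequence of marked tiles $(\rho_i,h_i,D_i)$ on $\R^{e_i}$, for $i=1,\ldots,r$, which includes all our covering tiles and in which $\rho_i(a_i^+)$ and $\rho_{i+1}(a_{i+1}^-)$ lie in the same component of $\Uu$. Join these two points by a continuous path $c_i:[0,1]\to\Uu$.

Fix $-1=s_1<t_1<s_2<\cdots<s_r<t_r=1$ and cut $\B_d$ into {\em slabs} and {\em gaps},
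$$
\Sigma_i:=\B_d\cap\{s_i\leq x_1\leq t_i\},\qquad\Gamma_i:=\B_d\cap\{t_i\leq x_1\leq s_{i+1}\}.
$$
Let $\iota_i$ be an affine embedding of $\B_d$ into $\B_d\cap\{s_i<x_1<t_i\}$. By Tietze's theorem there is a continuous map $\kappa_i:\B_d\to\B_{e_i}$ that equals $a_i^-$ on $\{x_1\leq s_i\}$, equals $a_i^+$ on $\{x_1\geq t_i\}$, and satisfies $\kappa_i\circ\iota_i=\id$ if the $i$-th tile is one of the covering tiles.

\noindent{\sc Step 2.} {\em Separating the complex zeros.} In $\C^{e_1}\times\cdots\times\C^{e_r}$ regard $h_i$ and $D_i$ as functions of the $i$-th factor. The set
$$
W:=\bigcup_i\{h_i=D_i=0\}\cup\bigcup_{i\neq j}\{h_i=h_j=0\}
$$
has codimension $\geq2$. The map $\kappa:=(\kappa_1,\ldots,\kappa_r)$ avoids $W$, because the slabs are disjoint and $D_i$ has no zeros in $\B_{e_i}$. Let $\psi=(\psi_1,\ldots,\psi_r)$ be an approximation of $\kappa$ given by Lemma \ref{avoid}, and put
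$$
H_i:=h_i\circ\psi_i,\qquad H:=\prod_iH_i,\qquad E_i:=(D_i\circ\psi_i)\prod_{j\neq i}H_j,\qquad R_i:=\rho_i\circ\psi_i.
$$
We take $\psi$ so close to $\kappa$ that $\|\psi_i-\kappa_i\|\leq\frac14$ on $\B_d$ and all zeros of $H_i$ in $\B_d$ satisfy $s_i<x_1<t_i$. Then $H\neq0$, and $E_i$ has no zeros in $\Sigma_i$. As $\psi(\C^d)\cap W=\varnothing$, the Nullstellensatz shows: {\em $H_i$ and $E_i$ generate the unit ideal of $\R[x]$.}

\noindent{\sc Step 3.} {\em A continuous model.} Define a continuous map $G$ on $\B_d\setminus\{H=0\}$ as follows. On $\Sigma_i$ put $G:=R_i$. On $\Gamma_i$, with $\lambda:=(x_1-t_i)/(s_{i+1}-t_i)$, put
$$
G:=c_i(\lambda)+(1-\lambda)\big(R_i-\rho_i(a_i^+)\big)+\lambda\big(R_{i+1}-\rho_{i+1}(a_{i+1}^-)\big).
$$
The last two terms tend to $0$ uniformly as $\psi\to\kappa$. So we may assume that each $G(\Gamma_i)$ is a compact subset of $\Uu$. From now on $\psi$ is fixed.

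\noindent{\sc Step 4.} {\em A rational model.} By Step 2 there is a multiple $\chi_i$ of $E_i$ with $\chi_i\equiv1\pmod{H_i^2}$. By (T1),
$$
\chi_iR_i\in\frac{\prod_{j\neq i}H_j}{H_i}\,\R[x]^m,\qquad(\chi_i-1)R_i\in\frac{H_i}{D_i\circ\psi_i}\,\R[x]^m.
$$
Put $g_0:=\sum_i\chi_iR_i$. For any polynomial map $p$, the map $g:=g_0+Hp$ therefore satisfies
\begin{equation}\label{cong}
g\in\R[x,1/H]^m\qquad\text{and}\qquad g=R_i+H_iw_i\quad\text{with }w_i\in\R[x,1/E_i]^m\text{ for each }i.
\end{equation}
The case $p=0$ shows that $(G-g_0)/H$ is regular on each slab, so it extends continuously to $\B_d$. By Weierstrass' theorem we can choose $p$ so that $\omega:=p-(G-g_0)/H$ is as small as we wish on $\B_d$. We have $g=G+H\omega$, and $w_i=(H/H_i)\omega$ on $\Sigma_i$. Thus we may assume:
\begin{itemize}
\item[(1)] $g(\Gamma_i)\subset\Uu$ for each gap.
\item[(2)] $\|w_i\|\leq1$ on $\Sigma_i$.
\item[(3)] $\|\theta_i(\psi_i,w_i)-\psi_i\|\leq\frac14$ on $\Sigma_i$ for each covering tile.
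\end{itemize}

\noindent{\sc Step 5.} {\em Conclusion.} By (1), (2) and (T2), the map $g$ sends $\B_d\setminus\{H=0\}$ into $\Uu$. So $f\circ g$ is a well-defined rational map, regular on the gaps. By \eqref{cong},
\begin{equation}\label{theta}
f\circ g=\Theta_i(\psi_i,w_i),
\end{equation}
and by (T3) this is regular on $\Sigma_i$. Hence $f\circ g$ is regular on $\B_d$, and by density it maps $\B_d$ into $\Ss$.

We claim: {\em the image contains the core of each covering tile of the sequence.} By (3) the continuous map $\xi:=\theta_i(\psi_i,w_i)\circ\iota_i$ satisfies $\|\xi(x)-x\|\leq\frac12$ on $\B_d$. Given $z\in\frac12\B_d$, Brouwer's theorem provides a fixed point $x$ of the self-map $x\mapsto z+x-\xi(x)$ of $\B_d$. Then $\xi(x)=z$, and \eqref{theta} and (T4) give $(f\circ g)(\iota_i(x))=\Theta_i(z,0)$. The claim follows, and so $(f\circ g)(\B_d)=\Ss$.

Suppose finally that $f$ is polynomial. By \eqref{cong}, \eqref{theta} and (T3), each component of $f\circ g$ belongs to $\R[x,1/H]$ and to every $\R[x,1/E_i]$. An irreducible factor of its reduced denominator would divide both $H_i$ and $E_i$ for some $i$, against Step 2. Thus $f\circ g$ is polynomial, as required.
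\end{proof}

\subsection{Semialgebraic sets connected by analytic paths}

The next lemma produces linked sets.

\begin{lem}\label{lift}
Let $Y$ be an irreducible real algebraic set of dimension $m$, let $\varphi:\R^m\dashrightarrow Y$ be a dominant rational map of odd degree, and let $\Tt\subset Y$ be an $m$-dimensional semialgebraic set connected by analytic paths. Then every non-zero polynomial $P_0$ on $\R^m$ has a non-zero multiple $P$ such that $\varphi$ is regular on $\{P\neq0\}$ and maps some linked union $\Uu$ of components of $\{P\neq0\}$ onto a dense subset of $\Tt$.
\end{lem}
\begin{proof}
We may assume that $P_0\varphi$ is polynomial. Choose a real polynomial $b$, not identically zero on $Y$, such that:
\begin{itemize}
\item $Y_\C\setminus\{b=0\}$ is non-singular, and over it $\varphi:\C^m\setminus\{P_0=0\}\to Y_\C$ is a finite unramified covering;
\item $\Tt^0:=\Tt\setminus\{b=0\}$ is open and closed in $Y\setminus\{b=0\}$.
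\end{itemize}
An analytic path that meets $\Tt^0$ meets $\{b=0\}$ only finitely many times. As $\Tt^0\neq\varnothing$, it follows that $\Tt^0$ is dense in $\Tt$. Put $P:=P_0^k\cdot(b\circ\varphi)$ with $k>\deg(b)$. The preimage of $\Tt^0$ in $\R^m\setminus\{P=0\}$ is a union of components. Group them into maximal linked sets $\Uu_1,\ldots,\Uu_s$.

We claim: {\em the parity of $n_j(y):=\#(\varphi^{-1}(y)\cap\Uu_j)$ does not depend on $y\in\Tt^0$.} The function $n_j$ is locally constant. Join two points of $\Tt^0$ by an analytic path $\alpha$ in $\Tt$, and let $t_0$ be a zero of $b\circ\alpha$. Pull the covering back to a small punctured complex disc around $t_0$. Each connected component of the result is a punctured disc with a coordinate $s$ such that $t-t_0=s^\ell$. The coordinates of $\C^m$ are meromorphic in $s$, because they are integral over $\C[Y][1/b]$.

A component that contains a real point is invariant under conjugation. After a rotation of $s$, conjugation acts on it by $s\mapsto\bar s$, and $t-t_0=\pm s^\ell$. Its real points are then the two halves of a bridge, so they lie in the same $\Uu_j$. Hence $n_j(\alpha(t_0-\veps))+n_j(\alpha(t_0+\veps))$ is even for small $\veps>0$, which proves the claim.

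Non-real preimages come in conjugate pairs, so $\sum_jn_j$ is odd. Thus some $n_j$ is odd everywhere, and $\varphi(\Uu_j)=\Tt^0$.
\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{odd} and \ref{regular}}

A polynomial map $f$ can be written as $(Pf)/P$, so it fits the setting of Section \ref{s3} for any $P$.

\begin{proof}[Proof of Theorem \em\ref{main}]
The implication (iii) $\Longrightarrow$ (i) is trivial, and for (i) $\Longrightarrow$ (ii) take $\Tt:=\B_m$.

(ii) $\Longrightarrow$ (iii) View $Y:=\R\PP^m$ as an affine algebraic set \cite[Thm.3.4.4]{bcr} and apply Lemma \ref{lift} to the inclusion $\R^m\to Y$. We get a linked set $\Uu$ dense in $\Tt\cap\R^m$. Then $\cl(f(\Uu))=\Ss$, and Theorem \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \em\ref{odd}]
A polynomial image of a ball is connected by the images of segments. For the converse, apply Lemma \ref{lift} with $Y:=X$, $\varphi:=f$ and $\Tt:=\Ss$, and then Theorem \ref{key}.
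\end{proof}

\begin{proof}[Proof of Theorem \em\ref{regular}]
Let $F:\Tt\to\Ss$ be a regulous surjection, where $\Tt$ is $\B_m$ or $\sph^m$. Let $\varphi$ be the identity of $\R^m$ in the first case and the inverse of the stereographic projection in the second. Apply Lemma \ref{lift} with $P_0$ a common denominator of the rational map $f:=F\circ\varphi$. As $F$ is continuous, $\cl(f(\Uu))=\Ss$. By Theorem \ref{key} the set $\Ss$ is a regular image of $\B_d$, and $\B_d$ is a projection of $\sph^d$.
\end{proof}

\section{Pencils of affine spaces and surfaces of revolution}\label{s5}

To prove Theorem \ref{pencil} we draw a suitable polynomial path inside $\Ss$ and pull the pencil back along it.

\subsection{Drawing polynomial paths inside algebraic sets}

Let $f:\R^d\to\R^n$ be a polynomial map of generic rank $d$ and let $X$ be the Zariski closure of its image. Fix $L$, $\Lambda$ and $\Delta$ as in \eqref{lambda}. A real polynomial $b$, not identically zero on $X$, is {\em adapted to $f$} if it is a multiple of $\Delta$ and $f:\C^d\to X_\C$ is a finite unramified covering over $X_\C\setminus\{b=0\}$. Then $L\circ f$ is a local biholomorphism wherever $b\circ f\neq0$. In the next lemma only the end of the path has to lie in $f(\R^d)$.

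\begin{lem}\label{path}
Let $b$ be adapted to $f$, let $\alpha:[0,1]\to X$ be an analytic path with $\alpha(1)\in f(\R^d)\setminus\{b=0\}$, and let $t^*<1$. There is an increasing analytic function $\nu:[0,1]\to[0,1]$ with $\nu(0)=0$ and $\nu(1)>t^*$ such that $\beta:=\alpha\circ\nu$ has the following property: for each $\veps>0$ some polynomial path $\gamma:\R\to X$ satisfies $\|\gamma-\beta\|\leq\veps\,(b\circ\beta)^2$ on $[0,1]$.
\end{lem}
\begin{proof}
\noindent{\sc Step 1.} {\em A disc whose boundary lifts.} Extend $\alpha$ holomorphically to a connected neighborhood of $[0,1]$. For small $\delta>0$ the function $\mu(z):=-\delta\log(1-(1-e^{-1/\delta})z)$ maps the closed unit disc into this neighborhood, and it maps $[0,1]$ increasingly onto itself. Choose $r<1$ close to $1$ so that $\mu(r)>t^*$, the function $b\circ\alpha\circ\mu$ has no zeros on $\{|z|=r\}$, and $\alpha(\mu(r))=f(p)$ for some $p\in\R^d$.

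The covering is finite, so for some $k\geq1$ the loop $\alpha\circ\mu|_{\{|z|=r\}}$, run $k$ times, lifts to a loop based at $p$. Put $\nu(z):=\mu(rz^k)$. Then $\beta$ is holomorphic near the closed unit disc. On an annulus around the unit circle $\beta=f\circ v_0$, with $v_0$ holomorphic and $v_0(1)=p$. By uniqueness of lifts, $v_0$ has real Laurent coefficients.

\noindent{\sc Step 2.} {\em Removing the high powers of $z$.} Let $\Ww$ be the Banach algebra of series $\sum_{l\in{\mathbb Z}}c_lz^l$ with $c_l\in\R$ and $\sum|c_l|<\infty$. Let $\Pi_j$ be the projection onto the subspace $\Ww_j$ of series with exponents $\geq j$. Put $q:=(b\circ\beta)^3$. By the inverse function theorem in $\Ww^d$, the conditions
$$
L(f(V(w)))=L\beta+qw,\qquad V(0)=v_0
$$
define a ${\mathcal C}^1$ map $V$ from a neighborhood of $0$ in $\Ww_0^d$ to $\Ww^d$. Its differential at $0$ is multiplication by the matrix $M:=q\,D(L\circ f)(v_0)^{-1}$, which is invertible over $\Ww$.

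For $y\in\Ww_j^d$ we have
$$
y-\Pi_j\big(M\,\Pi_0(M^{-1}y)\big)=\Pi_j\Big(M\,(1-\Pi_0)\big(((1-\Pi_{-j})M^{-1})\,y\big)\Big).
$$
The operator on the right has norm $<1$ if $j$ is large. Fix such a $j$. The differential at $0$ of $w\mapsto\Pi_j(V(w)-v_0)$ then has a bounded right inverse. As $\Pi_Nv_0\to0$, for large $N$ there are $w_N\in\Ww_0^d$ such that $w_N\to0$ and $\Pi_j(V(w_N)-v_0)=-\Pi_Nv_0$. Applying $\Pi_N$, we see that $v_N:=V(w_N)$ has no exponents $\geq N$. So $v_N$ is continuous on $\{|z|\geq1\}$, holomorphic on $\{|z|>1\}$ and of polynomial growth.

\noindent{\sc Step 3.} {\em Gluing.} Let $u$ be given by Lemma \ref{toug}(ii) for $\Lambda:\C^n\to\C^n$ and the image under $\beta$ of the closed unit disc. The map
$$
\gamma_N:=\beta+\Delta(\beta)\,u\Big(\beta,\frac{q}{\Delta(\beta)^2}(w_N,0)\Big)
$$
is continuous on the closed disc and holomorphic inside. As $\Delta$ divides $b$, we have $\|\gamma_N-\beta\|\leq C\|w_N\|\,|b\circ\beta|^2$ with $C$ independent of $N$. On the unit circle
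$$
\Lambda(\gamma_N)=(L\beta+qw_N,0)=\Lambda(f(v_N)).
$$
There $\Delta(\beta)$ has no zeros, and both $\gamma_N$ and $f(v_N)$ tend uniformly to $\beta$. By Lemma \ref{toug}(i) they agree on the circle for large $N$. By Morera's theorem they define an entire map of polynomial growth, that is, a polynomial map $\gamma$. It sends the real numbers $z>1$ into $X$, so $\gamma(\R)\subset X$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{pencil}}

For a semialgebraic set $\Tt$, let $\Reg(\Tt)$ be the set of its interior points relative to the non-singular locus of its Zariski closure. We use two results of Fernando about a pure dimensional semialgebraic set $\Tt$.
\begin{itemize}
\item[(F1)] \cite[Main Thm.1.4]{f1} The set $\Tt$ is connected by analytic paths if and only if it is connected by Nash paths, if and only if some analytic path in $\Tt$ meets all the components of $\Reg(\Tt)$.
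\item[(F2)] \cite[Main Thm.1.8]{f3} Let $\Tt_1,\ldots,\Tt_r$ be connected open semialgebraic subsets of $\Reg(\Tt)$, repetitions allowed, and let $p_i\in\cl(\Tt_i)$. Assume that for each $i<r$ a Nash arc passes from $\Tt_i$ to $\Tt_{i+1}$ through a point $q_i$. Then some Nash path in $\bigcup_i\cl(\Tt_i)$ visits $p_1,q_1,p_2,\ldots,p_r$ in this order, lies in $\Tt_i$ between $p_i$ and $q_i$, and lies in $\Tt_{i+1}$ between $q_i$ and $p_{i+1}$.
\end{itemize}

\begin{proof}[Proof of Theorem \em\ref{pencil}]
The implication (iii) $\Longrightarrow$ (i) is clear. In what follows we assume (i) or (ii).

\noindent{\sc Step 1.} {\em The pencil.} We define a non-constant rational function $\pi$ on $X$ and a polynomial $b_0$ such that $X^0:=X\setminus\{b_0=0\}$ is non-empty and non-singular, and $\pi$ is regular on $X^0$.

In case (a) write $\Psi^{-1}=(\pi,\eta)$. Choose $b_0$ so that $\Psi^{-1}$ is biregular from $X^0$ onto a Zariski open subset of $\R^d$ where the coefficients of $\Psi$ have no poles.

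In case (b) write $\R^3=\C\times\R$, with the rotations acting on $\C$. The Zariski closure of the image of $X$ under $(z,w)\mapsto(|z|^2,w)$ is an irreducible curve. By (i) or (ii) it receives a non-constant polynomial map, so it is rational by L\"uroth's theorem. Thus we can choose $\pi$ and a multiple $b_0$ of $|z|^2$ so that two points of $X^0$ have the same value of $\pi$ exactly when they lie on the same parallel. Moreover, $X$ is not a circular cylinder, because polynomial maps into a circle are constant.

\noindent{\sc Step 2.} {\em Pulling back the pencil.} Let $\gamma:\R\to X$ be a polynomial path that meets $X^0$ and such that $a:=\pi\circ\gamma$ is not constant. Let $Y$ be the Zariski closure of
$$
Y^0:=\{(t,x)\in\R\times X^0:\ \gamma(t)\in X^0,\ \pi(x)=a(t)\}.
$$
The set $Y^0$ is Zariski open in $Y$. It is biregular to a Zariski open subset of $\R^d$ in case (a), and of $\R\times\sph^1$ in case (b). We claim: {\em there is a birational map $\varphi:\R^d\dashrightarrow Y$ whose composition $F$ with the projection $Y\to X$ is polynomial.}

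In case (a) put
$$
\varphi(t,v):=\big(t,\Psi(a(t),\eta(\gamma(t))+q(t)v)\big).
$$
The second entry is a polynomial in $v$ with coefficients in $\R(t)^n$ and constant term $\gamma(t)$. A suitable non-zero polynomial $q$ clears all the denominators.

In case (b) write $\gamma=(z(t),w(t))$. As $X$ is not a cylinder, the complex polynomial $z$ is not constant, so it has a root $t_1+\ii t_2$. Put
$$
\varphi(s,v):=\Big(t,\frac{1+\ii s}{1-\ii s}\,z(t),w(t)\Big),\qquad\text{where }t:=t_1-t_2s+(1+s^2)v.
$$
This map is polynomial, because $1-\ii s$ divides $t-(t_1+\ii t_2)$. In both cases $\varphi$ is birational, and the claim is proved. As $a$ is not constant, $F$ has generic rank $d$.

\noindent{\sc Step 3.} {\em Proof of} (i) $\Longrightarrow$ (ii). The set $\Ss$ contains a non-empty open subset $O$ of $X^0$. Apply Step 2 to a polynomial path through two points of $O$ with different values of $\pi$. The set $Y^0\cap(\R\times O)$ is non-empty and open in $Y^0$. Hence $F$ maps some closed ball into $O$, and the image has dimension $d$.

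\noindent{\sc Step 4.} {\em A polynomial path that crosses all of $\Ss$.} Assume (ii). By Theorem \ref{main} there is a polynomial map $f:\R^d\to X$ of generic rank $d$ with $f(\B_d)\subset\Ss$. Choose a multiple $b$ of $b_0$, adapted to $f$, such that $b\pi$ is a polynomial function and $\Ss^0:=\Ss\setminus\{b=0\}$ is open and closed in $X\setminus\{b=0\}$.

By semialgebraic triviality \cite[Thm.9.3.2]{bcr} there is a non-empty finite set $E\subset\R$ such that $\pi|_{\Ss^0}$ is trivial over each interval of $\R\setminus E$. Multiply $b$ by $\prod_{c\in E}(b\pi-cb)$. Now each component $\Cc$ of $\Ss^0$ is a trivial bundle with connected fiber over a component $I_\Cc$ of $\R\setminus E$. As in Lemma \ref{lift}, the set $\Ss^0$ is dense in $\Ss$.

Let $\widetilde\Ss\subset\R^n\times\R\PP^1$ be the closure of the graph of $\pi|_{\Ss^0}$, and let $\widetilde\Cc\subset\Reg(\widetilde\Ss)$ be the graph over $\Cc$. By compactness $\cl(\widetilde\Cc)$ has points over both ends of $I_\Cc$. Nash paths in $\Ss$ that meet $\Ss^0$ lift to $\widetilde\Ss$, so by (F1) any two of the sets $\widetilde\Cc$ are connected by a chain of Nash arcs.

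Apply (F2) to a sequence in which each $\widetilde\Cc$ occurs twice in a row, with an arc inside $\widetilde\Cc$ between the two occurrences, and with the two points $p_i$ over the two ends of $I_\Cc$. Let the last point of the sequence lie over $f(\B_d)\cap\Ss^0$. Project the resulting path to $\Ss$ and stop at that point. We get an analytic path $\alpha:[0,1]\to\Ss$ such that $\alpha(1)\in f(\R^d)\setminus\{b=0\}$ and
\begin{itemize}
\item[$(*)$] for each $\Cc$ there are two consecutive zeros of $b\circ\alpha$ between which $\alpha$ lies in $\Cc$, and at which $\pi\circ\alpha$ tends to the two ends of $I_\Cc$.
\end{itemize}

Apply Lemma \ref{path}, taking for $t^*$ the last zero of $b\circ\alpha$. Then $\beta$ satisfies $(*)$. On $[0,1]$ we have
$$
b(\gamma)=b(\beta)\big(1+O(\veps\,b(\beta))\big),\qquad\pi(\gamma)=\frac{\pi(\beta)+O(\veps\,b(\beta))}{1+O(\veps\,b(\beta))}.
$$
For small $\veps$ the functions $b\circ\gamma$ and $b\circ\beta$ have the same zeros in $[0,1]$. On each complementary interval $\gamma$ and $\beta$ lie in the same component of $X\setminus\{b=0\}$, because they are close at one chosen point of it. At the zeros $\pi\circ\gamma$ and $\pi\circ\beta$ have the same one-sided limits. Therefore $\gamma([0,1])\subset\Ss$ and $\gamma$ satisfies $(*)$.

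\noindent{\sc Step 5.} {\em Proof of} (ii) $\Longrightarrow$ (iii). Apply Step 2 to this path $\gamma$. For each component $J$ of $(0,1)\setminus\{b\circ\gamma=0\}$, let $\Cc_J$ be the component of $\Ss^0$ that contains $\gamma(J)$, and put
$$
V_J:=\{(t,x)\in J\times\Cc_J:\ \pi(x)=a(t)\},\qquad\Tt:=\{(t,\gamma(t)):\ t\in[0,1]\}\cup\bigcup_JV_J\subset Y.
$$
Each $V_J$ is open in the non-singular set $Y^0$. It is connected, being a bundle over $J$ with connected fiber. The union of the $V_J$ is dense in $\Tt$, and the path $t\mapsto(t,\gamma(t))$ meets all of them. By (F1) the set $\Tt$ is connected by analytic paths.

By $(*)$ the projection of $\Tt$ to $X$ lies between $\Ss^0$ and $\Ss$. Lemma \ref{lift}, applied to $\varphi$ and $\Tt$, gives a linked set $\Uu$ with $\cl(F(\Uu))=\Ss$. By Theorem \ref{key} the set $\Ss$ is a polynomial image of $\B_d$, as required.
\end{proof}

\appendix
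\section{Cones over complex projective varieties}\label{a1}

\begin{proof}[Proof of Proposition \em\ref{cone}]
A real polynomial map $\R^m\to\C^{N+1}$ is a tuple of complex polynomials. If it maps $\B_m$ onto $\Ss_Z$, it maps $\C^m$ dominantly to the cone over $Z$, so $Z$ is unirational.

Conversely, let a tuple of polynomials $G:\C^k\to\C^{N+1}$ define a dominant rational map to $Z$. The semialgebraic set $\Tt:=\{(s,x)\in\C\times\C^k:\ \|sG(x)\|<1\}$ is open. It is connected, because it contains $\{s=0\}$ and is star-shaped in $s$. So it is connected by analytic paths. Its image under $(s,x)\mapsto sG(x)$ is dense in $\Ss_Z$, and Theorem \ref{main} applies.

Assume now that $Z$ is rationally connected and let $p,q\in\Ss_Z$. Any two points of $Z$ lie in the image of a morphism $\C\PP^1\to Z$ \cite[Thm.IV.3.9]{k}. Thus there are a polynomial map $C$ from $\C$ to the cone over $Z$ and $\lambda_0,\lambda_1\in\C$ such that $p=\lambda_0C(0)$ and $q=\lambda_1C(1)$. Choose a positive integer $A$ such that $\|\lambda_0C(t)\|\leq1+At$ and $\|\lambda_1C(t)\|\leq1+A(1-t)$ on $[0,1]$. As $(1-t)^A(1+At)\leq1$ on $[0,1]$, the polynomial path
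$$
t\mapsto\big(\lambda_0(1-t)^{A+1}+\lambda_1t^{A+1}\big)C(t)
$$
has norm at most $(1-t)+t=1$ there. Hence it joins $p$ to $q$ inside $\Ss_Z$.
\end{proof}

\end{document}
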